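\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\kk}{{\bf k}}
\newcommand{\charr}{{\rm char\,}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Algebras of generation type one of the first five levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the algebras of generation type one, and in particular all anticommutative algebras, whose degeneration level is at most five. This removes the Engel condition from a theorem of Volkov. The result holds in every dimension over an algebraically closed field of any characteristic.
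\end{abstract}

\section{Introduction}

By an algebra we mean a finite-dimensional vector space with a bilinear product. Its level is the greatest length of a chain of proper degenerations that begins with it. An algebra has generation type one if each of its elements spans a subalgebra. Every anticommutative algebra has this property.

Levels were defined by Gorbatsevich \cite{gorb91}, who also studied the infinite level \cite{gorb93} and the levels of almost abelian Lie algebras \cite{gorb98}. The algebras of level one were found in \cite{gorb91,khud13}, and those of level two by Kaygorodov and Volkov \cite{KV}. The latter paper also gives the level of every algebra of generation type one that has a square zero ideal of codimension one. Over $\mathbb C$, all degenerations are known for three-dimensional anticommutative algebras \cite{IKV} and for four-dimensional Lie algebras \cite{BS}.

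Volkov \cite{V} set the problem of classifying the algebras of generation type one up to level five, and solved it for Engel algebras. In this paper we solve the rest of the problem. The answer is Theorem \ref{main}. Together with the lists of \cite{V}, which we use and do not reprove, it gives all algebras of generation type one of the first five levels. It also gives the non-nilpotent anticommutative algebras of infinite level three, whose description in \cite{gorb93} was noted in \cite{KV,V} to be incorrect.

Following \cite{KV,V}, we sort algebras by their generic one-dimensional In\"on\"u--Wigner contraction. Our main tool is a decomposition
$$xy=\f(x)y+\f'(y)x+x*y,$$
where $\f,\f'$ are linear forms and $*$ is an anticommutative product whose multiplication operators have small rank. The triple $(\f,\f',*)$ has the same level as the algebra, and its degenerations are much easier to control. Small dimensions need separate arguments and contribute additional algebras. Among them are $\mathfrak{sl}_2$, $\mathfrak{gl}_2$ and a five-dimensional non-solvable Malcev algebra.

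\section{Background on degenerations}

We fix an algebraically closed field $\kk$ and a space $V$ of dimension $n\ge2$, with a basis $e_1,\dots,e_n$ and the dual basis $e^1,\dots,e^n$. Angle brackets denote linear spans. ``Generic'' means belonging to a suitable dense open set.

For points $x,y$ of a $GL(V)$-variety we write $x\to y$ if $y$ lies in the closure of the orbit $O(x)$. This degeneration is {\it proper} if $y\notin O(x)$, that is, if $\dim O(y)<\dim O(x)$. The {\it level} $lev(x)$ is the greatest length of a chain of proper degenerations beginning with $x$. For points of $Hom(V\otimes V,V)$ this is the level of an algebra. The {\it infinite level} of an algebra $A$ is $\lim_{m\to\infty}lev(A\oplus\kk^m)$.

To give a degeneration, we give a basis depending on $t$ and let $t\to0$ in the structure constants. Basic vectors that are not mentioned stay unchanged. Giving {\it weight} $w$ to a vector means multiplying it by $t^w$. The {\it IW contraction} with respect to a subalgebra $S$ gives weight $0$ to $S$ and weight $1$ to a complement.

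\begin{lemma}\label{gen}
\begin{enumerate}
\item If $P$ is a parabolic subgroup of a group $G$ acting on a variety, then $\overline{Gx}=G\cdot\overline{Px}$.
\item A finite $GL(V)$-equivariant morphism $\pi$ preserves dimensions of orbits and levels. Every degeneration of $\pi(x)$ is the image of a degeneration of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is the standard consequence of the completeness of $G/P$. The second holds because $\pi$ is closed and has finite fibres.
\end{proof}

Table 1 names the anticommutative structures that we need. A structure is considered in any dimension in which its table makes sense. Products that do not follow from the table by anticommutativity are zero. A basis in which a structure has the given table is called {\it standard}.

\begin{center}
Table 1. {\it Anticommutative structures.}\\[2pt]
\begin{tabular}{|l|l|}
\hline
notation&multiplication table\\
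\hline
$\eta_r$&$e_{2i-1}e_{2i}=e_{2r+1}$, $1\le i\le r$\\
$\rho_r$&$e_{2i-1}e_{2i}=e_2$, $1\le i\le r$\\
$\tau_m$&$e_1e_{i+1}=e_{i+m+1}$, $1\le i\le m$\\
$\nu_1$&$e_1e_2=e_5$, $e_1e_3=e_2e_4=e_6$\\
$\nu_2$&$e_1e_2=e_4$, $e_1e_3=e_5$, $e_2e_3=e_6$\\
$\sigma_0$&$e_1e_2=e_2$, $e_1e_3=e_3$\\
$\sigma_1$&$e_1e_2=e_2$, $e_1e_3=e_3$, $e_2e_3=e_4$\\
$\sigma_2$&$e_1e_2=e_2$, $e_1e_3=e_3$, $e_4e_5=e_2$\\
$h_1(M)$&$e_1$ acts on $\la e_2,e_3\ra$ by a non-scalar matrix $M$, $e_2e_3=e_4$\\
$h_2(d)$, $d\ne0$&$e_1e_2=de_2$, $e_1e_4=e_2e_3=e_4$\\
$h_3(c,d)$&$e_1e_2=e_5$, $e_1e_5=ce_5+e_4$, $e_1e_4=de_4$, $e_2e_3=e_4$\\
$\kappa_0$&$e_1e_2=e_3$, $e_1e_3=e_4$\\
$\kappa_1$&$e_1e_2=e_3$, $e_3e_4=e_4$\\
$\zeta$&$e_1e_2=e_2$, $e_2e_3=e_1$\\
$\mathfrak s$&$e_1e_2=e_2$, $e_1e_3=-e_3$, $e_2e_3=e_1$\\
$\mathfrak m$&the products of $\mathfrak s$, $e_1e_4=e_4$, $e_1e_5=-e_5$, $e_2e_4=e_5$, $e_3e_5=2e_4$\\
\hline
\end{tabular}
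\end{center}

The last two algebras occur only for $\charr\kk\ne2$. Then $\mathfrak s\cong\mathfrak{sl}_2$, and $\mathfrak m$ is the extension of $\mathfrak s$ by its two-dimensional non-Lie Malcev module (see \cite{Kuz}).

\section{One-dimensional IW contractions and linear roots}

From now on all algebras have generation type one. Then $x^2=\psi(x)x$ for a linear form $\psi$, and the bracket $[x,y]=xy-\psi(y)x$ is anticommutative. The left multiplication $L_a$ and the operator $\ad_a=[a,\cdot\,]$ induce the same operator $\bar L_a$ on $V/\la a\ra$. Let $\chi_a(X)$ be its characteristic polynomial. We call $(\psi,\chi)$ the {\it spectrum}. The algebra is {\it Engel} if every $L_a$ is nilpotent, that is, if $\psi=0$ and $\chi=X^{n-1}$. In particular, Engel algebras are anticommutative.

A subspace, or the whole algebra, is called {\it thin} if the restriction of the spectrum to it factors through one linear form. The two-dimensional subalgebras $S\ni a$ correspond to the eigenlines of $\bar L_a$. On such a subalgebra $[x,y]=\xi(x)y-\xi(y)x$ with $\xi\in S^*$, and $X-\xi$ divides $\chi|_S$. So, if $S$ is thin and $L_a$ is not nilpotent, then $S=\la a,b\ra$ with
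\begin{equation}\label{thin}
\psi(b)=0,\qquad \chi_b=X^{n-1},\qquad \chi_{a+sb}=\chi_a\ \ (s\in\kk),\qquad [a,b]\in\la b\ra .
\end{equation}
The spectrum of the IW contraction with respect to $S$ is the pull-back of the spectrum on $S$.

For an operator $D$, let $\lambda(D)$ be the partition formed by the degrees of its invariant factors. We omit parts equal to $1$ when writing partitions. The sum of the first $s$ parts is the greatest dimension of a $D$-invariant subspace generated by $s$ vectors, so $\lambda$ is semicontinuous for the dominance order. The {\it type} of an algebra is $\lambda(\bar L_a)$ for generic $a$. It cannot increase under degeneration.

An algebra is {\it elementary} if it has a square zero ideal $U$ of codimension one. It then has the form $T(\beta,D)$, where $V=\la e_1\ra\oplus U$, $\beta=\psi(e_1)$ and $D=L_{e_1}|_U$. Its type is $\lambda(D)$. We write $T^\lambda$ for $T(0,D)$ with $D$ nilpotent and $\lambda(D)=\lambda$. For an Engel algebra $A$, type $\lambda$ means $IW_1^{max}(A)\cong T^\lambda$ in the notation of \cite{V}. Our proofs use the following part of the Engel classification.

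\begin{theorem}[{\cite[Sections 4--9]{V}}]\label{eng}
\begin{enumerate}
\item $T^\lambda$ has level $0$ for $\lambda=\varnothing$; level $1$ for $(2)$; level $2$ for $(2,2)$ and, if $n=4$, for $(3)$; level $3$ for $(2,2,2)$ and, if $n\ge5$, for $(3)$; level $4$ for $(3,2)$, $(2,2,2,2)$ and, if $n=5$, for $(4)$. In all other cases its level is greater.
\item The levels of $\eta_r$, $\nu_1$, $\nu_2$, $\eta_1\oplus\eta_1$ are $r$, $3$, $3$, $4$. For $n\le4$ all Engel algebras have level at most $2$. For $n\ge5$ those of level at most $2$ are $0,\eta_1,\eta_2,\tau_2$. An Engel algebra $A$ of type at most $(2,2)$ satisfies $A^3=0$.
\item The Engel algebras of level $5$ and type at most $(3)$ are $\eta_5$,
$$C_1:\ e_1e_2=e_6,\ e_1e_3=e_4e_5=e_7;\qquad C_2:\ e_1e_2=e_3,\ e_3e_4=e_5,$$
and, for $n=6$, the algebra $C_3$: $e_1e_2=e_3$, $e_1e_3=e_4e_5=e_6$. Here $C_2,C_3$ have type $(3)$, and $lev(C_3)>5$ for $n>6$. The algebra $C_4$, obtained from $\tau_3$ by adding the product $e_2e_4=e_7$, has level $5$.
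\end{enumerate}
\end{theorem}

The levels of elementary algebras were computed in \cite{KV}. We include a proof of the form of that result which we need.

\begin{lemma}\label{elem}
A non-Engel elementary algebra of type $\lambda$ has level $lev(T^\lambda)+1$. Any other non-Engel algebra of type $\lambda$ has level at least $lev(T^\lambda)+2$.
\end{lemma}
\begin{proof}
By Lemma \ref{gen}, the degenerations of $T(\beta,D)$ come from the closure of the orbit of $(\beta,D)$ under scaling and conjugation. The rational canonical form of $tD$ gives $T(\beta,D)\to T^\lambda$. For a non-Engel pair the dimension of this orbit is $1+(n-1)^2-\sum(2i-1)\lambda_i$, the sum being over all parts. Hence a proper non-Engel degeneration has smaller type, and the first assertion follows by induction on $\lambda$. For the second, take the IW contraction with respect to a generic line.
\end{proof}

Thus it remains to study the types $\varnothing$, $(2)$, $(2,2)$, $(2,2,2)$ and $(3)$.

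A {\it linear root} is a form $\f\in V^*$ such that $\chi_a(\f(a))=0$ for all $a$. Given one, put $\f'=\psi-\f$ and define an anticommutative product $*$ by
\begin{equation}\label{triple}
xy=\f(x)y+\f'(y)x+x*y .
\end{equation}
The {\it triples} $(\f,\f',*)$ obtained in this way form a closed set. It is finite over the variety of algebras, because $\f(e_i)$ is a root of the monic polynomial $\chi_{e_i}$. By Lemma \ref{gen}, {\it levels and degenerations may be computed with triples}. For a triple we put
$$\ell_a(x)=a*x,\quad Z=V*V,\quad R=\{x\mid x*V=0\},\quad \Sigma=R^\perp\subset V^*,\quad \Phi=\la\f,\f'\ra .$$
The {\it breadth} of $*$ is the generic rank of $\ell_a$.

\begin{lemma}\label{root}
For generic $a$ one has $a\notin a*V$. Hence the breadth equals the generic rank of $\bar L_a-\f(a)$.
\end{lemma}
\begin{proof}
Write $\chi=(X-\f)^j\chi'$ with $\chi'_a(\f(a))\ne0$ for generic $a$. Suppose that $a*b=a$. The form $\xi$ of the subalgebra $S=\la a,b\ra$ satisfies $\xi(a)=\f(a)$, so $X-\xi$ does not divide $\chi'|_S$. Therefore $\xi=\f|_S$, which means that $a*b=0$, a contradiction.
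\end{proof}

A root of $\chi$ in the field $\kk(V)$ is integral over $\kk[V]$ and homogeneous of degree one, so it is a linear root. If the type has a part $1$, then the smallest invariant factor of the generic operator $\bar L_a$ is $X-\f$, and we always choose this $\f$. The breadth is then $m$ for the type $(2^m)=(2,\dots,2)$, and $2$ for the type $(3)$. There is no part $1$ only if $n=2m+1$ or $n=4$ respectively. In these cases any linear root gives the same breadth, but a linear root need not exist.

For nilpotent Lie algebras the next lemma is in \cite{KMS}; compare also \cite[Corollary 5.3]{V}.

\begin{lemma}\label{breadth}
In breadth $1$ one has $\dim Z=1$. In breadth $2$ one has $\dim Z=2$ or $\dim Z=\dim\Sigma=3$.
\end{lemma}
\begin{proof}
If $\ell_a$ has maximal rank and $a*u=0$, then $V*u\subset a*V$, since otherwise some $\ell_{a+sx}$ has greater rank. This settles breadth $1$. In breadth $2$ it gives $Z=Y*Y$, where $Y=\la a,b,c\ra$ and $b,c$ span a complement of $\ker\ell_a$. Let $\dim Z=3$, so that $Z=\Lambda^2Y$. Then $x*V=x*Y$ for $x\in Y$. For $v\in V$ we get $x\wedge(v*x)=0$ on $Y$, and so $(v-y)*Y=0$ for some $y\in Y$. By the first observation, $(v-y)*V\subset\bigcap_{0\ne x\in Y}x*Y=0$. Thus $V=Y\oplus R$.
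\end{proof}

Suppose that all roots of $\chi$ are linear. We denote by $F$ the span of $\psi$ and these roots. Equivalently, $F$ is spanned by $\f$, $\f'$ and the eigenvalues of $\ell_a$, regarded as forms in $a$. We write
$$(*\,;\xi_1,\dots,\xi_s)$$
for any algebra \eqref{triple} with the given $*$ and with $F=\la\xi_1,\dots,\xi_s\ra$. For example, $(\rho_2;e^1)$ allows all $\f,\f'\in\la e^1\ra$, while $(\eta_2;e^1)$ allows all $\f,\f'\in\la e^1\ra$ that are not both zero.

In the type $\varnothing$ we have $*=0$, and the level is clearly $\dim F$. The only non-elementary algebra of this type is $(0;e^1,e^2)$, of level $2$.

\section{Algebras of type $(2)$}

In this section and the next one the algebra has type $(2^m)$, $m\ge1$, and has a linear root. The generic minimal polynomial of $\bar L_a$ is $(X-\f)(X-\f-\theta)$ with $\theta\in V^*$. By Lemma \ref{root},
\begin{equation}\label{quad}
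\ell_a^2=\theta(a)\ell_a,\qquad \det(X-\ell_a)=X^{n-m}(X-\theta(a))^m,\qquad F=\Phi+\la\theta\ra .
\end{equation}
Quadruples $(\f,\f',\theta,*)$ satisfying these identities are again finite over algebras. Changing $\f,\f'$ by an invertible linear substitution and adding multiples of $\theta$ to them is an equivariant automorphism of the variety of quadruples. Hence the level, the orbit dimension and the possible limits of $(*,F)$ {\it depend only on} $(*,F)$. In particular, we may take $\f'=0$ if $\dim F/\la\theta\ra\le1$, and $\f=\f'=0$ if $F=\la\theta\ra$. So $\dim F/\la\theta\ra$ cannot increase under degeneration. The same is true of $\dim Z$ and $\dim(F+\Sigma)$, and the condition $F(Z)=0$ is closed.

Let $m=1$. By Lemma \ref{breadth}, $x*y=\omega(x,y)z$ for an alternating form $\omega$ of some rank $2r$. Thus $*$ is $\eta_r$ if $\theta=0$, and $*$ is $\rho_r$ with $\theta=e^1$ otherwise.

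\begin{center}
Table 2. {\it The case $r=1$. Values in parentheses are for $n=3$.}\\[2pt]
\small
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|}
\hline
word&$\varnothing$&$\sf a$&$\sf b$&$\sf c$&$\sf aa$&$\sf ab$&$\sf ac$&$\sf bb$&$\sf bc$\\
\hline
$\eta_1$: $\f,\f'$&$0$&$e^1$&$e^4$&$e^3$&$e^1,e^2$&$e^1,e^4$&$e^1,e^3$&$e^4,e^5$&$e^4,e^3$\\
level&1&2&3&4 (3)&3&4&5 (4)&5&$\ge6$\\
\hline
$\rho_1$: $\f,\f'$&$0$&$e^2$&$e^3$&$e^2+e^3$&--&$e^2,e^3$&--&$e^3,e^4$&$e^4,e^2+e^3$\\
level&2&3&4 (3)&5 (4)&--&5 (4)&--&5 if $n=4$, else 6&$\ge6$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{r1}
For $r=1$, the pairs $(*,F)$ and their levels are given by Table 2.
\end{lemma}
\begin{proof}
Put ${\sf a}=\Sigma$, ${\sf b}=z^\perp$, ${\sf c}=V^*$. For a word $w$, let $Y_w$ consist of the triples with $r=1$ in which $\f$ lies in the first space of $w$ and $\f'$ in the second. A missing letter stands for $0$. This is a vector bundle over the irreducible variety $O(\rho_1)\cup O(\eta_1)$, in which $O(\rho_1)$ is open.

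The automorphisms of $\eta_1$ are the invertible maps that preserve $R$ and multiply $z$ by their determinant on $V/R$. Those of $\rho_1$ are the invertible maps that preserve $R$, $\la z\ra$ and $\theta$. So for $\eta_1$ the class of $F$ is determined by its position relative to the flag ${\sf a}\subset{\sf b}$. For $\rho_1$ it is the class of $F/\la\theta\ra\subset\la z\ra^*\oplus R^*$ under $\kk^*\times GL(R)$. This gives the entries of the table.

The same description shows that each entry has a dense orbit in its fibre of $Y_w$. Therefore, apart from triples with $*=0$, its orbit closure is $Y_w$ in the row $\rho_1$, and the part of $Y_w$ with $\theta=0$ in the row $\eta_1$. The limits with $*=0$ have level at most the length of $w$. The levels are now read off from these inclusions, from left to right and starting with the row $\eta_1$.
\end{proof}

\begin{lemma}\label{r2}
For $r\ge2$, the algebra $(\rho_r;e^1)$ has level $r+1$, and $(\eta_2;e^1)$ has level $4$. The algebras $(\rho_2;e^1,e^3)$, $(\eta_2;e^1,e^3)$, $(\eta_2;e^6)$ and, for $n=5$, $(\eta_2;e^5)$ have level $5$. Any other non-Engel algebra with $r\ge2$ has level at least $6$.
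\end{lemma}
\begin{proof}
The structure $\rho_r$ degenerates to $\rho_{r-1}$, and its nonzero proper degenerations are among $\rho_j$ with $j<r$ and $\eta_j$ with $j\le r$. This gives the first assertion.

The automorphisms of $\eta_2$ are transitive on the differences of the flag $0\subset\Sigma\subset z^\perp\subset V^*$, which are represented by $e^1,e^6,e^5$. Degenerations of $(\eta_2;e^1)$ satisfy $\dim F\le1$, $F(Z)=0$ and $\dim(F+\Sigma)\le4$. So the proper ones have level at most $3$, and replacing $e_2$ by $te_2$ gives one of level $3$. It follows in the same way that $(\eta_2;e^6)$ has level $5$, and that $(\eta_2;e^5)$ has level $5$ for $n=5$ and level $6$ otherwise.

Degenerations of $(\eta_2;e^1,e^3)$ and $(\rho_2;e^1,e^3)$ satisfy $F(Z)=0$ and $\dim(F+\Sigma)\le4$. In the first case they also satisfy $\theta=0$ and $\f\wedge\f'\wedge\omega\otimes z=0$. In the second they satisfy $\dim F/\la\theta\ra\le1$. So a proper degeneration with $r=2$ is $\eta_2$, $(\eta_2;e^1)$ or $(\rho_2;e^1)$. One with $r=1$ lies in the closure of $(\eta_1;e^1,e^4)$ or of $(\rho_1;e^1,e^3)$. All of these have level at most $4$. Limits of level $4$ are given by $te_3,t^{-1}e_4$ in the first case and by $te_4$ in the second.

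Three cases remain.
\begin{itemize}
\item Let $*=\rho_r$ and $F\ne\la\theta\ra$. A generic vector of $\ker\theta$ can be taken as $e_3$ in a standard basis. The IW contraction of the triple with respect to $\la e_1,e_3\ra$ is $(\rho_2;e^1,e^3)$.
\item Let $*=\eta_r$ and $\dim F=2$. Since $\f\wedge\f'$ is not a multiple of $\omega$, it is nonzero on a generic $\omega$-isotropic plane. Take this plane as $\la e_1,e_3\ra$. The same contraction gives $(\eta_2;e^1,e^3)$.
\item Let $*=\eta_r$, $r\ge3$ and $\dim F=1$. We may assume $F(e_1)\ne0$. Give weight $0$ to $e_1$, weight $1$ to $e_3,\dots,e_6$, weight $2$ to $z$ and weight $3$ to the rest. The limit is $(\eta_2;e^6)$.\qedhere
\end{itemize}
\end{proof}

\section{Algebras of types $(2,2)$ and $(2,2,2)$}

We keep the notation of \eqref{quad}. Let $W$ be the space of $2$-forms $\xi(x*y)$, $\xi\in V^*$.

\begin{lemma}\label{tau}
The algebra $(\tau_2;e^1)$ is elementary, and $(\tau_2;e^2)$ has level $4$. The algebras $(\tau_2;e^6)$, $(\tau_2;e^1,e^2)$ and, for $n=5$, $(\tau_2;e^4)$ have level $5$. Any other non-Engel algebra with $*=\tau_2$ has level at least $6$.
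\end{lemma}
\begin{proof}
The proper degenerations of $\tau_2$ are $\eta_1$ and $0$. Its automorphisms are transitive on the differences of the flag $0\subset\la e^1\ra\subset\Sigma\subset Z^\perp\subset V^*$, represented by $e^1,e^2,e^6,e^4$. For $\dim F=1$ the levels thus grow by one along the flag, starting from $3$. Limits with $*=\eta_1$ do not affect this: their level is at most $4$, and at most $3$ if $F(Z)=0$.

For $(\tau_2;e^1,e^2)$ take $\f=e^1$. The closed conditions $\f\wedge W=0$, $F(Z)=0$ and $\dim(F+\Sigma)\le3$ show that every proper degeneration lies in the closure of $(\tau_2;e^2)$ or of $(\eta_1;e^1,e^4)$. The former is obtained from $te_1,te_4,te_5$. So the level is $5$.

Finally, every algebra with $\dim F=2$ degenerates to $(\tau_2;e^1,e^2)$. If $F(Z)=0$, choose a standard basis with $F$ of rank $2$ on $\la e_1,e_2\ra$, and multiply all basic vectors except $e_1,e_2,e_4$ by $t$. If $F(z)\ne0$ for some $z\in Z$, choose it with $F$ of rank $2$ on $\la e_1,z\ra$, and use $e_1,z+te_2,te_3,\dots,te_n$.
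\end{proof}

\begin{lemma}\label{nil}
Let $A$ be non-Engel and non-elementary, with $\theta=0$, $m\in\{2,3\}$ and $*\not\cong\tau_2$. If $A$ is $(\nu_1;e^1)$ or $(\nu_2;e^1)$, then $lev(A)=5$. Otherwise $lev(A)\ge6$.
\end{lemma}
\begin{proof}
The operators $\ell_x$ have square zero and anticommute. So $*$ is nilpotent and $x*(y*z)$ is alternating. Take generic $a,b,c$. They are independent modulo $Z$, since two generators would give $\dim Z\le1$.

{\it 1. If $Z\ne a*V$, then $A\to(\nu_2;e^1)$.} There is a hyperplane $H\supset\la a,b,c\ra+a*V$ that does not contain $b*c$. Give weight $0$ to $a$, weight $2$ to $b,c,a*b,a*c$, weight $3$ to a complement $H'$ of these five vectors in $H$, and weight $4$ to $b*c$. Since $V*(a*V)\subset a*V$, the limit has only the products $a*b$, $a*c$, $b*c$ and a nilpotent action of $a$ on $H'$. This action is removed by rescaling a Jordan basis of $H'$.

If $Z=a*V$ for generic $a$, then $Z\subset R$. We use this in steps 2 and 4.

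{\it 2. If $Z=a*V$ and $m=2$, then $A\to(\nu_1;e^1)$.} As $*\not\cong\tau_2$, we have $\dim\Sigma\ge4$. So there is $u\in\ker\ell_a$ outside $\la a\ra+R$. The operator $\ell_u$ is not a multiple of the rank two operator $\ell_a$, and hence we may assume that $a*b$ and $b*u$ are independent. Choose $v$ with $a*v=b*u$. Give weight $0$ to $a$, weight $2$ to $b,u,a*b$ and weight $4$ to $v,a*v$. Complete the basis by vectors of $\ker\ell_a$ with weight $3$.

{\it 3. Both $(\nu_i;e^1)$ have level $5$.} Replacing $e_5$ by $t^{-1}e_5$ gives $(\eta_2;e^1)$ and $(\tau_2;e^2)$ respectively, both of level $4$. By steps 1 and 2, a limit with $*\cong\nu_i$ and $F\ne0$ is not proper. So a proper non-Engel limit has $*\in\{\tau_2,\eta_2,\eta_1,0\}$, $\dim F=1$ and $F(Z)=0$. For $\nu_1$, with $\f=e^1$, it also satisfies $\dim(F+\Sigma)\le4$ and $\dim(\f\wedge W)\le1$. For $\nu_2$ it satisfies $\dim(F+\Sigma)\le3$. Thus $F\subset\Sigma$ whenever $*$ is $\tau_2$ or $\eta_2$, and the level of the limit is at most $4$.

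{\it 4. If $Z=a*V$ and $m=3$, then $lev(A)\ge6$.} Suppose first that $F(z)\ne0$ for some $z\in Z$. Take a basis $x_1,x_2,\dots$ of a complement of $Z$, replace it by $z+tx_1,tx_2,\dots$, and give weight $2$ to $Z$. This keeps $*$ and turns $F$ into any prescribed line in $Z^\perp$. So we may assume that $F(Z)=0$, with $A$ still non-elementary.

Multiplying a vector of $Z$ by $t^{-1}$, we can now replace $W$ by any two-dimensional subspace while keeping $F$. If $W$ contains a form of rank at least $4$, we keep this form, and the limit has level at least $5$ by steps 2 and 3. Otherwise all forms in $W$ are decomposable. As the breadth is $3$, they have a common factor, so $*=\tau_3$ and $F\not\subset\la e^1\ra$. Then we can choose the limit with $*=\tau_2$ and $F\not\subset\Sigma$. It has level at least $5$ by Lemma \ref{tau}.
\end{proof}

\begin{lemma}\label{ss}
Let $A$ be non-elementary, with $\theta\ne0$ and $m\in\{2,3\}$. If $A$ is $(\sigma_1;e^1)$, then $lev(A)=4$. If $A$ is $(\sigma_0;e^1,e^2)$, or $n=6$ and $A$ is $(\sigma_2;e^1)$, then $lev(A)=5$. Otherwise $lev(A)\ge6$.
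\end{lemma}
\begin{proof}
Take $a$ with $\theta(a)=1$, and put $I=a*V$ and $K=\ker\ell_a\cap\ker\theta$. Linearizing \eqref{quad} gives $\ell_a\ell_u+\ell_u\ell_a=\ell_u+\theta(u)\ell_a$. Hence $u*x\in I$ for $x\in\ker\ell_a$, and $u*x\in\theta(u)x+\ker\ell_a$ for $x\in I$. Taking $u=x$ gives $\theta(I)=0$. Using also $\ell_x^2=0$ for $x\in\ker\theta$, we obtain
$$V=\la a\ra\oplus I\oplus K,\quad I*K=0,\quad I*I\subset K,\quad K*K\subset I,\quad I*(K*K)=0 .$$
Here $\dim I=m\le\dim K$. If $n=2m+1$, then passing to the root $\f+\theta$ interchanges $I$ and $K$.

{\it Suppose that $F\ne\la\theta\ra$.} Take $b$ in $I$ or in $K$ with $F(b)\ne0$. Give weight $0$ to $a,b$, weight $3$ to a complement of $b$ in its summand, and weight $2$ to the other summand. In the limit $I*I=K*K=0$, and $F$ is spanned by the forms dual to $a$ and $b$. Let $x_i$ and $u_j$ be the chosen bases of $I$ and $K$, ordered so that $b$ is the last vector of its summand. The basis $ta$, $x_i+u_i$, $tx_i$ ($i\le m$), $u_j$ ($j>m$) gives a further proper degeneration, with $*=\tau_m$ and $F\not\subset\la e^1\ra$.

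For $m=3$ this limit has level at least $6$. For $m=2$, $b\in K$ and $n\ge6$ it is $(\tau_2;e^6)$, so again $lev(A)\ge6$. In the remaining cases $A\to(\sigma_0;e^1,e^2)\to(\tau_2;e^2)$. Degenerations of $(\sigma_0;e^1,e^2)$ satisfy $\dim Z\le2$, $\dim(F+\Sigma)\le3$ and $\dim F/\la\theta\ra\le1$. So a proper one is elementary, or is $(\tau_2;e^2)$, or has $*=\eta_1$ and $\dim F=1$. Hence $(\sigma_0;e^1,e^2)$ has level $5$.

{\it Suppose that $F=\la\theta\ra$.} We may take $\Phi=0$. One of $I*I$ and $K*K$ is nonzero. Using $GL(I)\times GL(K)$, we can degenerate these two maps to a single product of basic vectors.

For $m=3$ we get $e_1*e_i=e_i$ ($i=2,3,4$), with either $e_2*e_3=e_5$ or $e_5*e_6=e_2$. In both cases the basis
$$te_1,\ t(e_2+e_5),\ t(e_3+e_6),\ t(e_4+e_7),\ t^2e_2,\ t^2e_3,\ t^2e_4$$
gives an algebra isomorphic to $C_4$. So $lev(A)\ge6$.

Let $m=2$. If $I*I\ne0$, then $K*K=0$ and $*=\sigma_1$. Since $\dim\Sigma=3$, its proper degenerations are among $\sigma_0,\nu_2,\tau_2,\eta_1,0$. So its level is $4$. For $n=5$ this also covers the case $K*K\ne0$.

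If $K*K\ne0$ and $n\ge6$, then $*\to\sigma_2$. For $n=6$ the basis $te_1$, $t(e_3+e_6)$, $te_4$, $te_5$, $t^2e_2$, $t^2e_3$ degenerates $\sigma_2$ to $\eta_1\oplus\eta_1$. For $n\ge7$, adding the vector $t(e_2+e_7)$ gives $C_1$, so the level is at least $6$. For $n=6$ the Engel limits of $\sigma_2$ have level at most $4$ by Theorem \ref{eng}. A non-Engel limit has $\dim Z=2$, so it is $\sigma_0$ or degenerates back to $\sigma_2$. Thus the level is $5$.
\end{proof}

\section{Algebras of type $(2,\dots,2)$ without linear roots}

In this section $n=2m+1$, and $A$ has type $(2^m)$ and no linear root. The generic minimal polynomial $g=X^2-pX+q$ of $\bar L_a$ is irreducible. Here $p$ is a linear form, $q$ is a quadratic form, and $\chi=g^m$.

\begin{lemma}\label{irr}
\begin{enumerate}
\item The polynomial $g$ has distinct roots.
\item Either $\psi=p=0$ and $\charr\kk\ne2$, or $A$ degenerates to an algebra of the same type with linear roots, $\theta\ne0$ and $\dim F=2$.
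\item Let $\psi=p=0$. Then $A\cong\mathfrak s$ for $m=1$ and $A\cong\mathfrak m$ for $m=2$. For $m\ge2$, the algebra $A$ degenerates to a non-Engel non-elementary algebra of the same type with linear roots.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $g_a(\bar L_a)=0$, there is a bilinear form $h$ such that
\begin{equation}\label{cross}
[a,[a,x]]-p(a)[a,x]+q(a)x=h(a,x)a .
\end{equation}
Fix a generic $a$. Then $U=[a,V]$ is a complement of $a$, and $h(a,U)=0$. Put $D=\ad_a|_U$. Let $u\circ x$ be the $U$-component of $[u,x]$, and let $q'$ be the differential of $q$ at $a$. If $p=0$, linearizing \eqref{cross} gives
\begin{equation}\label{lin}
D(u\circ x)+u\circ Dx+q'(u)x=0\qquad(u,x\in U).
\end{equation}

1. Otherwise $\charr\kk=2$, $p=0$ and $D=d+N$ with $N\ne0=N^2$. Applying \eqref{lin} to the pair $(u,u)$ gives $u\circ Nu=q'(u)u$. Applying it to $(Nu,u)$ then gives $q'(u)Nu=q'(Nu)u$. So $q'(u)=0$ whenever $Nu\ne0$. Also $q'(a)=2q(a)=0$. Thus $q$ has zero differential and is a square, and $g$ is reducible.

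2. Let $U=U_1\oplus U_2$ be the eigenspace decomposition. If some $\la a,b\ra$ with $b\in U_i$ is not thin, the IW contraction with respect to it is the required algebra. Otherwise \eqref{thin} holds for all $b\in U_1\cup U_2$. Then $\psi,p,q'$ vanish on $U$, and $q$ vanishes on $U_1$ and $U_2$. If $(\psi,p)\ne0$, then $U$ is the same hyperplane for all generic $a$. In that case $p$ and $q$ factor through $V/U$, and $g$ is reducible. So $\psi=p=0$, and $\charr\kk\ne2$ by part 1.

3. Now $q=-\xi^2$ on each two-dimensional subalgebra, so all of them are thin. As above, $q'(U)=0$ and $U_1,U_2$ are isotropic. Hence $h$ is the symmetric form with $h(x,x)=q(x)$. The form $h(x,[y,z])$ is alternating, because $h(a,[a,V])=0$. Scale $a$ so that $D=1$ on $U_1$ and $D=-1$ on $U_2$. Then $q(a)=-1$, and the $a$-component of $[u,x]$ is $h(u,Dx)$. By \eqref{lin}, $U\circ U_1\subset U_2$ and $U\circ U_2\subset U_1$. Therefore
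$$[U_1,U_1]\subset U_2,\qquad [U_2,U_2]\subset U_1,\qquad [u_1,u_2]=-h(u_1,u_2)a\quad(u_i\in U_i).$$
Since $q$ is not a square, there are $e\in U_1$ and $f\in U_2$ with $h(e,f)=-1$. Then $\la a,e,f\ra\cong\mathfrak s$.

For $m\ge2$ take $0\ne v\in U_1$ orthogonal to $f$, and put $w=[e,v]$. The linearization of \eqref{cross} gives $[f,w]=2v$, so $w\ne0$. Also $w$ is orthogonal to $e$ and $v$. For $m=2$ this is the table of $\mathfrak m$. The weights $0,1,2$ on $a,U_1,U_2$ give the last assertion.
\end{proof}

\begin{lemma}\label{malcev}
The five-dimensional algebra $\mathfrak m$ has level $5$. If $m\in\{2,3\}$ and $A\not\cong\mathfrak m$, then $lev(A)\ge6$.
\end{lemma}
\begin{proof}
The table of $\mathfrak m$ satisfies \eqref{cross} with $p=0$ and $q=-(e^1)^2-2e^2e^3$. So $\mathfrak m$ has type $(2,2)$ and no linear root. Both lower bounds now follow from Lemmas \ref{irr} and \ref{ss}. A proper degeneration of $\mathfrak m$ has $\psi=p=0$, and has a linear root by Lemma \ref{irr}. So it is Engel of type at most $(2,2)$, or it has type $(2,2)$ and $F=\la\theta\ra\ne0$. As $n=5$, its level is at most $4$.
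\end{proof}

\begin{lemma}\label{dim3}
The three-dimensional algebras without linear roots are the algebras \eqref{triple} with $*=\zeta$ and arbitrary forms $\f,\f'$. Among them $\mathfrak s$ has level $3$. Those that can be represented with
\begin{equation}\label{five}
\f(e_3)=\f'(e_3)=0,\qquad (2\f+e^1)\wedge(\f+\f')\ne0
\end{equation}
have level $5$. All others have level $4$.
\end{lemma}
\begin{proof}
Put $b_\xi(x,y)=\xi(x)y-\xi(y)x$, and consider the quadratic map $Q:V^*\to\Lambda^3V^*$, $Q(\xi)=\xi\wedge\xi([\cdot,\cdot])$. For the bracket $\omega\otimes z$ it equals $\xi(z)\,\xi\wedge\omega$. So every $Q$ occurs, and by a dimension count $Q=0$ exactly for the brackets $b_\xi$. Thus a linear root exists if and only if $Q$ is a product of linear forms. The other $Q$ form one orbit, which contains the map $\xi_1^2+\xi_2\xi_3$ of $\zeta$. This proves the first assertion.

The half-discriminant of $Q$ and the determinants of the maps $[\cdot,\cdot]+b_{s\psi}:\Lambda^2V\to V$, $s\in\kk$, are cubic semi-invariants. Hence their ratios are constant on the orbit. In a limit with a linear root the half-discriminant vanishes, and so all these determinants vanish. The map $b_\xi+\omega\otimes z$ is singular exactly when $\xi(z)\,\xi\wedge\omega=0$. So in such a limit $*=0$, or $F\subset z^\perp$, or $F\subset\Sigma$. By Table 2 its level is at most $3$. If $A\not\cong\mathfrak s$, Lemma \ref{irr} gives such a limit of level $3$. The proper limits of $\mathfrak s$ have $\psi=p=0$, hence $F=\la\theta\ra$, and are elementary. So $lev(\mathfrak s)=3$.

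The limits without linear roots come from the orbit closure under the stabilizer $G\cong PGL_2$ of $Q$. A Borel subgroup $B$ of $G$ is generated by the base changes
$$(e_1,\ te_2,\ t^{-1}e_3)\quad\text{and}\quad(e_1+se_3,\ e_2-2se_1-s^2e_3,\ e_3).$$
Suppose that the $G$-orbit is not closed. By the Hilbert--Mumford criterion \cite{Kem}, a point of it has a limit under the first family. So we may assume that $\f=\alpha e^1+\gamma e^2$ and $\f'=\alpha'e^1+\gamma'e^2$. For any such point, $B$ fixes $\alpha,\alpha'$, scales $(\gamma,\gamma')$, and translates it by multiples of $v=(2\alpha+1,2\alpha'-1)$. By Lemma \ref{gen}, the closure of the $G$-orbit contains at most one further orbit, that of the algebra $A_0$ with $\gamma=\gamma'=0$.

If $v=0$, then $A_0\cong\mathfrak s$. If $v\ne0$, then $A_0$ has level $4$, and $A\cong A_0$ when $(\gamma,\gamma')\in\la v\ra$. Finally, independence of $v$ and $(\gamma,\gamma')$ is exactly \eqref{five}. In this case $p=2\f+e^1$ and $\psi$ are independent for $A$ but not for $A_0$. So $A\not\cong A_0$ and $lev(A)=5$.
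\end{proof}

\section{Algebras of type $(3)$}

We need two classes of algebras. Let $\HH$ be the class of algebras having ideals $\la z\ra\subset J\subset U$, of dimensions $1$, $n-3$, $n-1$, such that
$$U^2\subset\la z\ra,\qquad UJ=JU=0 .$$
These algebras are thin. For $a\notin U$, the {\it data} of this flag are $\psi(a)$ and the eigenvalues of $L_a$ on $U/J$, $J/\la z\ra$ and $\la z\ra$. For a triple we include $\f(a)$ as well. Up to a common factor, the data do not depend on $a$. By Lemma \ref{gen}, each degeneration of an algebra in $\HH$ has such a flag, whose data are a multiple (possibly zero) of the original ones. If the algebra is not Engel, then $U$ is the set of $x$ with $L_x$ nilpotent. If moreover $U^2\ne0$, then the flag is unique and the algebra is not elementary.

Next, let $Z$ be a two-dimensional space and let $P$ be a plane in $\kk^2\oplus End(Z)$. Write its elements as $x=(\f(x),\f'(x),\Theta(x))$, and assume that $\Theta(P)$ does not consist of scalars. We define a four-dimensional triple $E(P)$ on $P\oplus Z$ by
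$$\Phi(Z)=0,\qquad Z*Z=0,\qquad x*z=\Theta(x)z,\qquad x_1*x_2=c .$$
Here $x_1,x_2$ is a basis of $P$, and $c\in Z$ satisfies $\Theta(P)Z+\la c\ra=Z$. The choice of $c$ does not matter, as one sees by scaling $Z$ and adding its elements to $x_1,x_2$. The algebra $E(P)$ has type $(3)$.

Conversely, consider a four-dimensional algebra with a two-dimensional square zero ideal $Z$. It is described in the same way by a linear map $V/Z\to\kk^2\oplus End(Z)$ and a vector $c$. It is elementary if this map is not injective. If the map is injective and the type is $(3)$, the algebra is some $E(P)$.

By a {\it nilpotent} we mean an element $(0,0,N)$ with $N\ne0=N^2$. We distinguish three kinds of planes.
\begin{itemize}
\item[($\alpha$)] $P$ contains a nilpotent, and $\Theta(P)$ has a common eigenvector.
\item[($\beta$)] $P$ is spanned by two nilpotents.
\item[($\gamma$)] $P$ contains no nilpotent, and $\Theta(P)$ is commutative or has no common eigenvector.
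\end{itemize}
For $P$ of kind $(\alpha)$, the algebra $E(P)$ lies in $\HH$ and is neither Engel nor elementary. Its ideal $U$ is spanned by $Z$ and the nilpotent.

\begin{lemma}\label{plane}
If $P'$ lies in the closure of the conjugacy class of $P$ in the Grassmannian and $\Theta(P')$ is not scalar, then $E(P)\to E(P')$. This closure always contains a plane of kind $(\alpha)$.
\end{lemma}
\begin{proof}
The first assertion holds because the admissible vectors $c$ are dense in $Z$. A plane contains at most two lines of nilpotents. So after a conjugation the $E_{12}$-coordinate is nonzero on $P$, and $E_{21}\notin P$. A nonzero element of $P$ with zero $E_{12}$-coordinate then has a nonzero diagonal part $x_0$, where the diagonal part includes the component in $\kk^2$. Conjugation by ${\rm diag}(t^{-1},1)$ gives the limit $\la E_{12},x_0\ra$.
\end{proof}

\begin{lemma}\label{red}
Let $A$ be a non-Engel non-elementary triple of type $(3)$ and breadth $2$. Then $A$ degenerates to $(h_1(M);e^1)$, $(h_2(d);e^1)$ or $(h_3(c,d);e^1)$, or else $n=4$ and $A$ degenerates to $E(P)$ with $P$ of kind $(\alpha)$.
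\end{lemma}
\begin{proof}
Let $a$ be generic. We use the alternative of Lemma \ref{breadth}.

{\it 1. Let $\dim Z=\dim\Sigma=3$.} Let $M$ be the operator induced by $\ell_a$ on $V/(\la a\ra+R)$. It is not scalar, since otherwise $\ell_a^2\in\la\ell_a\ra$. For $n=4$ it is invertible: otherwise $V/R$ has breadth at most $1$ by Lemma \ref{root}, and $\dim Z\le2$. It follows that $R\not\subset\la a\ra+a*V$, because this inclusion would give ${\rm rank}\,M=5-n$.

Choose a hyperplane $H\supset\la a\ra+a*V$ that contains neither $R$ nor $Z$. Take $b,c\in H$ such that $a,b,c$ is a basis modulo $R$. Then $b*c\notin H$, so $b*c\in w+H$ for some $w\in R\setminus H$. Give weight $0$ to $a$, weight $1$ to $R\cap H$, weight $2$ to $b,c$ and weight $4$ to $w$. The limit is $(h_1(M);e^1)$.

From now on $\dim Z=2$. Put $\Theta(x)=\ell_x|_Z$. Since the type is $(3)$, $\Theta(a)$ is not scalar.

{\it 2. Let $\dim\Theta(V)=1$.} The hyperplane $U=\ker\Theta$ contains $Z$, because $\Theta(z)z=0$ for all $z\in Z$. Put $D=\ell_a|_U$. For generic $u\in U$ the vectors $u,Du,D^2u$ form a basis of $Y=\la u\ra+Z$.

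If $\Phi(U)\ne0$, take the basis $u,ta,-tDu,-t^2D^2u$, and give weight $3$ to a complement. The limit is $(h_1(M);e^1)$ with $M$ nilpotent.

If $\Phi(U)=0$, then $U*U\ne0$, as $A$ is not elementary. Take $v\in U$ with $w=u*v\ne0$. Adding an element of $Y$ to $v$, we get $Dv=0$. Giving weight $1$ to a complement of $Y+\la v\ra$ in $U$ removes all products with that complement. Base changes of $Y$ by invertible polynomials in $D$, together with scalings of $v$, change only $w$. They move it over a dense subset of $\kk[D]w$. So in a limit $w$ is an eigenvector of $D$. With $e_1=a$, $e_2=u$, $e_5=Du$ and suitable multiples $e_3,e_4$ of $v,w$, this limit is $(h_3(c,d);e^1)$.

{\it 3. Let $\dim\Theta(V)\ge2$.} A generic four-dimensional subspace $V'\supset Z$ satisfies $V'*V'=Z$ and $\dim\Theta(V')\ge2$. After giving weight $1$ to a complement, this complement lies in $R$ and is killed by $\Phi$. So we can work inside $V'$, and we write $V=V'$ in (a)--(c).

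(a) Suppose that $\Theta(V)Z$ is a line $\la z\ra$. Then $(V/\la z\ra,*)\cong\eta_1$, and $x*z=\theta(x)z$ with $\theta\ne0$. If $\theta(Z)=0$, choose $a$ with $\theta(a)=1$ and $b\in\ker\theta\setminus Z$, and put $y=a*b$. After scaling $z$ and adding a multiple of $b$ to $a$, the table is
\begin{equation}\label{aby}
a*b=y,\qquad b*y=z,\qquad a*z=z .
\end{equation}
The basis $a,tb,ty,t^2z$ makes $\Phi$ vanish on $b,y,z$. The result is $E(P)$ of kind $(\alpha)$.

If $\theta(Z)\ne0$, choose $e_1,e_2\in\ker\theta$ such that $e_3=e_1*e_2$ has $\theta(e_3)=1$, and put $e_4=z$. Adding multiples of $z$ to $e_1,e_2$, we get $*=\kappa_1$. The basis $e_1+e_3+e_4$, $t(e_2+e_4)$, $t(e_3+e_4)$, $-t^2e_4$ gives \eqref{aby}.

(b) Suppose that $\Theta(V)Z=Z$ and $Z*Z=0$. Then $Z$ has a complement on which $*$ vanishes. Giving weight $1$ to $Z$ yields some $E(P)$, and Lemma \ref{plane} applies.

(c) Suppose that $\Theta(V)Z=Z$ and $Z*Z\ne0$. A generic three-dimensional $Y\supset Z$ satisfies $Y*Y=Z$, and after a degeneration $V=Y\oplus\la r\ra$ with $r\in R$. There is a plane $Y_0\subset Y$ with $Y_0*Y_0=0$, and $Y_0\ne Z$. Take $b\in Z\setminus Y_0$ and $0\ne z\in Z\cap Y_0$. The map $\ell_b:Y_0\to Z$ is bijective. So $Y_0+\la r\ra$ has a basis $a,c,z$ with $a*b=b$ and $b*c=z$. The basis $a,tb,tc,t^2z$ gives $(h_1({\rm diag}(1,0));e^1)$.

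It remains to treat, for $n\ge5$, the case where the triple on $V'$ is $E(P)$ of kind $(\alpha)$. Its table is $a*y=cy$, $a*z=dz$, $b*y=z$, with $a*b=0$ for $c\ne0$ and $a*b=y$ for $c=0$. For $d=0$ this is some $h_1(M)$, and for $cd\ne0$ it is $h_2(c/d)$. For $c=0\ne d$, take $0\ne r$ in the complement of $V'$. The basis $a,b,t^{-1}(y+r),t^{-1}z,y$ leads to case 2.
\end{proof}

\begin{lemma}\label{t3}
Let $n\ge5$, and let $A$ be non-Engel, non-elementary and of type $(3)$. Then $lev(A)\ge5$. Equality holds exactly for $(h_1(M);e^1)$, $(h_2(d);e^1)$, $(h_3(1,0);e^1)$, $(h_3(0,1);e^1)$ and, if $n=5$, all $(h_3(c,d);e^1)$.
\end{lemma}
\begin{proof}
The inequality is in Lemma \ref{elem}. By Lemma \ref{red}, only the algebras $(h_i;e^1)$ can have level $5$. Rescaling the basis multiplies $(c,d)$ by an arbitrary nonzero scalar.

Consider $h_3(c,d)$ for $n\ge6$. If $c=d=0$, the basis $e_1,e_2,t^{-1}(e_5+e_6),t^{-1}e_3,e_5,t^{-1}e_4$ gives $(\nu_1;e^1)$. If $cd\ne0$, take $x\in Z$ with $e_1*x=e_5$. Then $te_1,x+e_6,te_5,t(e_2-x),te_3,t^2e_4$ gives $C_3$. In both cases the level is at least $6$.

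Now let $A$ be one of the listed triples. It lies in $\HH$, with $U=\ker e^1$ and $z=e_4$. For $n\ge6$ it has $\dim\Sigma\le4$. Let $B$ be a proper degeneration of $A$. We show that $lev(B)\le4$. This is clear if $B$ is elementary, so suppose that it is not.

{\it Let $B$ be Engel.} If $lev(B)\ge5$, then $A$ degenerates to $\eta_5$, $C_1$, $C_3$ or $C_2$. The first three have $n\ge6$ and $\dim\Sigma\ge5$, so they are excluded. The algebra $C_2$ is not in $\HH$. Indeed, $z$ would be central, so $U^2\subset\la e_5\ra$, and up to an automorphism $U=\ker e^1$. Then $J=\la e_2,e_5,\dots,e_n\ra$, which is not an ideal.

{\it Let $B$ be non-Engel of type less than $(3)$.} As $B\in\HH$, we have $F=U^\perp$, $F(Z)=0$ and $U\cong\eta_1$. In the type $(2)$ this leaves $(\eta_1;e^4)$, $(\eta_2;e^1)$ and $(\rho_2;e^1)$. In the type $(2,2)$ with $\theta\ne0$ it leaves $(\sigma_1;e^1)$, since $K*K\ne0$ in Lemma \ref{ss} forces $\dim\Sigma\ge5$. In the type $(2,2)$ with $\theta=0$ we claim that $B$ is $(\tau_2;e^2)$. This is clear for $n=5$. For $n\ge6$ the data show that $A$ is $(h_1(M);e^1)$ with $M$ nilpotent. So $\dim Z\le2$ and $\dim(F+\Sigma)\le3$, and the claim follows. All these algebras have level at most $4$.

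{\it Let $B$ be non-Engel of type $(3)$.} By Lemma \ref{red}, $B$ degenerates to some triple $A'=(h_j;e^1)$. The data of $A'$ are proportional to those of $A$. The eigenvalues of $\ell_{e_1}$ on $U/J$, $J/\la z\ra$, $\la z\ra$ are
$$({\rm spec}\,M;\ 0,\dots,0;\ 0),\qquad(d,0;\ 0,\dots,0;\ 1),\qquad(0,0;\ c,0,\dots,0;\ d)$$
for $h_1,h_2,h_3$ respectively. So $A'\cong A$, unless one of the two structures is $h_3(0,0)$ and the other is $h_1(M)$ with $M$ nilpotent. The closed condition $U*Z=0$ holds only for the former, and $\dim\Sigma\le3$ only for the latter. Hence $A'\cong A$, which contradicts the properness of $A\to B$.
\end{proof}

\section{Four-dimensional algebras of type $(3)$}

Throughout this section $n=4$.

\begin{lemma}\label{H4}
Algebras in $\HH$ have level at most $4$. Let $A$ be a non-Engel non-elementary algebra of type $(3)$ with a linear root. Then $lev(A)=4$ if $A\in\HH$, and $lev(A)\ge5$ otherwise. In particular, $lev(A)\ge5$ if $A$ is not thin.
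\end{lemma}
\begin{proof}
Engel and elementary algebras have level at most $3$. For any other algebra in $\HH$ we have $U\cong\eta_1$. Adding an element of $U$ to $a$, we can make a given complement of $z$ in $U$ invariant under $L_a$. If $L_a$ is scalar on this complement, the algebra is $(\rho_2;e^1)$ or $(\eta_1;e^4)$, of level $3$. If not, the algebra is determined by its data up to a common factor, so all its proper degenerations are of the previous kinds. This proves the first assertion. The others follow from Lemmas \ref{elem} and \ref{red}.
\end{proof}

\begin{lemma}\label{EP}
The level of $E(P)$ is $4$ for $P$ of kind $(\alpha)$, is $5$ for the kinds $(\beta)$ and $(\gamma)$, and is at least $6$ otherwise.
\end{lemma}
\begin{proof}
The triple $E(P)$ determines $P$ up to conjugation. So Lemmas \ref{H4} and \ref{plane} give level $4$ for the kind $(\alpha)$, and level at least $5$ in all other cases.

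Let $P$ be of none of the three kinds. If it contains a nilpotent, say $E_{21}$, then its $E_{12}$-coordinate is nonzero, and a diagonal conjugation gives the limit $\la E_{12},E_{21}\ra$ of kind $(\beta)$. Otherwise $\Theta(P)$ is triangular and non-commutative, and the diagonal part of $P$ is a limit of kind $(\gamma)$. So the level is at least $6$.

Let $P$ be of kind $(\beta)$ or $(\gamma)$. We claim that every plane $P'$ in the boundary of its conjugacy class is of kind $(\alpha)$ or has scalar $\Theta(P')$. If $P$ is of kind $(\beta)$ or $\Theta(P)$ is commutative, the stabilizer of $P$ in $PGL_2$ has positive dimension. Then the stabilizer of $P'$ contains a Borel subgroup, and the claim follows. In the remaining case write $P'=\lim g(t)P$ with $g(t)\in GL_2(\kk((t)))$. By the Smith normal form we may assume that $g(t)={\rm diag}(t^{-j},1)g_0(t)$, with $j>0$ and $g_0\in GL_2(\kk[[t]])$. Since $\Theta(P)$ has no common eigenvector, $g_0(t)P$ has a $\kk[[t]]$-basis $x_1(t),x_2(t)$ with $E_{12}$-coordinates $1$ and $0$. As $x_2(0)$ is not a nilpotent, its diagonal part $x_0$ is nonzero. Hence $P'=\la E_{12},x_0\ra$.

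By Lemma \ref{gen}, a degeneration of $E(P)$ is given by a vector $c$ and a linear map $V/Z\to P'$, where $P'=P$ or $P'$ is a boundary plane. If the map is not injective, the algebra is elementary. Otherwise there are three possibilities.
\begin{itemize}
\item If $P'$ is of kind $(\alpha)$, the algebra lies in $\HH$.
\item If $\Theta=\xi\cdot{\rm id}$, we may take $c=0$ unless $\xi=0$. For the root $\f+\xi$ we get $*=0$, or $*\in\{\eta_1,\rho_1\}$ with $F\subset\Sigma$. The level is at most $3$.
\item If $P'=P$ and the degeneration is proper, then $\Theta(P)Z$ is a line and we may take $c=0$. The space $\Theta(P)$ is commutative, hence one-dimensional. So $*\in\{\eta_1,\rho_1\}$, $F(V*V)=0$ and $\dim F\le2$. By Table 2 the level is at most $4$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{spor}
The algebras $(\kappa_0;e^3)$, $(\kappa_1;e^3)$ and $\mathfrak s\oplus\kk$ have level $5$.
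\end{lemma}
\begin{proof}
They are not in $\HH$: in the first two $\ker e^3$ is not an ideal, and the third is not thin. So their levels are at least $5$.

A degeneration of $\mathfrak s\oplus\kk$ is a one-dimensional central extension of a degeneration of $\mathfrak s$. If the quotient is $\mathfrak s$, the extension splits, because $\Lambda^2\mathfrak s\to\mathfrak s$ is bijective. Otherwise the quotient is elementary, and the algebra lies in $\HH$.

For $(\kappa_i;e^3)$ write $\f=\alpha e^3$ and $\f'=\alpha'e^3$. By Lemma \ref{gen}, a degeneration has a vector $z\ne0$ and a form $f$ with
$$f(z)=0,\qquad\f=\alpha f,\qquad\f'=\alpha'f,\qquad x*z=if(x)z,$$
and $(V/\la z\ra,*)$ is $\eta_1$ or zero. If $f=0$, it is Engel. If $f\ne0$ and $f(Z)=0$, it lies in $\HH$ with $U=\ker f$. If $f(Z)\ne0$, it is the original algebra or, for $i=0$, the algebra $(\eta_1;e^3)$ of level $4$.
\end{proof}

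\begin{lemma}\label{dim4}
Let $A$ be a non-Engel algebra of type $(3)$ and level at most $5$, with no two-dimensional square zero ideal. Then $A$ is one of the algebras of Lemma \ref{spor}.
\end{lemma}
\begin{proof}
By Lemma \ref{H4}, $A$ cannot degenerate to an algebra $E(P)$ that is not thin. Let $a$ be generic, and let $S\ni a$ be the two-dimensional subalgebra corresponding to a simple root of $\chi_a$. The IW contraction with respect to $S$ still has type $(3)$. Hence $S$ is thin, and \eqref{thin} applies to it.

{\it 1. Suppose that $\chi_a$ has three distinct roots $d_1,d_2,d_3$.} Take the corresponding vectors $b_1,b_2,b_3$ from \eqref{thin}. On $V/\la a,b_i\ra$ the characteristic polynomial of $\ad_a+s\,\ad_{b_i}$ does not depend on $s$. So the matrix of $\ad_{b_i}$ there has zero diagonal and at most one nonzero entry. After renumbering,
$$[a,b_i]=d_ib_i,\quad[b_1,b_2]=\gamma b_3+\beta_3a,\quad[b_1,b_3]=\beta_2a,\quad[b_2,b_3]=\beta_1a .$$
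Some $\beta_i$ is nonzero, since otherwise $\la b_2,b_3\ra$ is a square zero ideal. Give $b_1,b_2,b_3$ the weights $(1,2,-1)$ if $\beta_2\ne0$, the weights $(2,1,-1)$ if $\beta_2=0\ne\beta_1$, and $(0,0,-1)$ otherwise. After renumbering and scaling, the limit $B$ has the brackets $[a,b_i]=d_ib_i$ and $[b_1,b_2]=a$. For $x=x_0a+\sum x_ib_i$ it has
$$\chi_x=(X-d_3x_0)\big((X-d_1x_0)(X-d_2x_0)+(d_2-d_1)x_1x_2\big).$$
So $B$ is not thin, $lev(B)\ge5$, and $A\cong B$.

At a generic $x$, \eqref{thin} now gives three independent directions along which $\psi$ and both factors of $\chi$ are constant. If one of $\psi(a)$, $d_3$, $d_1+d_2$ were nonzero, these directions would span $\ker x_0$. But the differential of $x_1x_2$ does not vanish on $\ker x_0$. So all three numbers are zero. Since $d_1\ne d_2$, we get $\charr\kk\ne2$ and $A\cong\mathfrak s\oplus\kk$.

{\it 2. Suppose that $\chi$ has a multiple root. We show that it is linear.} This needs proof only for a double root in characteristic $2$ and a triple root in characteristic $3$.

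In the first case the simple root is linear, and we form the triple with respect to it. If $\dim Z=3$, the claim follows from Lemma \ref{irr}(1) applied to $(V/R,*)$. If $\dim Z=2$, every $\Theta(x)=\ell_x|_Z$ has a double eigenvalue. For $z\in Z$ the operator $\Theta(z)$ is singular, hence nilpotent, and so $\Theta(Z)=0$. The thin subalgebra $S=\ker\ell_a$ is a complement of $Z$. Thus the eigenvalue of $\Theta$ is a linear form.

In the second case $\chi=X^3-c$ for a cubic form $c$, which we may assume to be nonzero. On the two-dimensional subalgebra $S\ni a$ we have $\chi=(X-\xi)^3$. Put $d=\xi(a)\ne0$ and take $0\ne b\in\ker\xi$. On $V/S$ the operators $\ad_a-d\ne0$ and $\ad_b$ span a space of nilpotent $2\times2$ matrices, so they are proportional. Let $f\ne0$ be a form vanishing on $(\ad_a-d)V$. It vanishes on $S$, and hence on $[b,V]$. The adjugate of $d-\ad_a$ is a multiple of $b\otimes f$. So the derivative at $x=a$, in a direction $u$, of $\det(d-\ad_x)=d(d^3-c(x))$ is a multiple of $f([u,b])=0$. Thus $c$ has zero differential and is a cube.

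{\it 3. Form the triple with respect to the multiple root.} Case 1 of Lemma \ref{red} is impossible, since there $M$ is invertible. So $\dim Z=2$, and $\Theta(V)$ consists of singular operators. They have a common image or a common kernel. Put $\theta={\rm tr}\,\Theta$, so that $F=\Phi+\la\theta\ra$. If $\theta\ne0$, the image of $\Theta(a)$ is the eigenline of the simple root. When $\theta$ vanishes on this line, \eqref{thin} shows that $F$ does too.

If $\Theta(V)Z=Z$, then $\Theta(V)$ consists of all operators killing one vector. So $Z*Z=0$ and $\theta(Z)=0\ne\theta$. The images of the generic $\Theta(a)$ span $Z$, and hence $F(Z)=0$. Then $Z$ is a square zero ideal, which is excluded. Therefore $\Theta(V)Z=\la z\ra$, and $F(Z)\ne0$ for the same reason.

Let $\theta\ne0$. Then $F(z)=0$. If $\dim F=1$, then $\theta(Z)\ne0$, and $A$ is $(\kappa_1;e^3)$ by case 3(a) of Lemma \ref{red}. Suppose that $\dim F\ge2$. Take a generic $a$ with $\theta(a)=1$, and let $y$ span $\ker\Theta(a)$. Then $F$ has rank $2$ on $\la a,y\ra$. Choose $0\ne b\in\la a,y\ra\cap\ker\theta$, and $c\in\ker\theta$ with $a*c=y$. The basis $a,b+tc,ty,z$ gives an algebra $E(P)$ that is not thin, a contradiction.

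Let $\theta=0$. Then $\Theta(V)$ is spanned by one nilpotent operator, and $*=\kappa_0$. Suppose that $\dim F=2$. Put $w=e_4$ if $F(e_4)\ne0$, and $w=e_3$ otherwise. We may choose the standard basis so that $F$ has rank $2$ on $\la e_1,w\ra$. The basis $e_1$, $w+te_2$, $e_1*w+te_3$, $te_4$ gives $(\kappa_0;e^1,e^2)$, again an algebra $E(P)$ that is not thin. So $\dim F=1$. Adding elements of $Z$ to $e_1,e_2$, we get a standard basis with $F(e_1)=F(e_2)=0\ne F(e_3)$. Then $te_1,t^{-1}e_2,e_3,te_4$ gives $(\kappa_0;e^3)$. It has level $5$, so it is isomorphic to $A$.
\end{proof}

\section{Main Theorem}

Recall that $(*\,;\xi_1,\dots,\xi_s)$ denotes any algebra $xy=\f(x)y+\f'(y)x+x*y$ for which $\f$, $\f'$ and the eigenvalues of $y\mapsto x*y$ span $\la\xi_1,\dots,\xi_s\ra$. The structures $*$ are those of Table 1. The algebras $\mathfrak s$, $\mathfrak s\oplus\kk$ and $\mathfrak m$ are omitted in characteristic $2$. The lists consist of normal forms, and different normal forms of one level may represent isomorphic algebras.

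\begin{theorem}\label{main}
Let $A$ be an algebra of generation type one and of dimension $n\ge2$ over an algebraically closed field, and let $1\le l\le5$. Then $lev(A)=l$ if and only if one of the following holds.
\begin{enumerate}
\item $A$ is one of the anticommutative Engel algebras of level $l$ listed in \cite[Sections 4 and 9]{V}.
\item $A\cong T(\beta,D)$, where $\beta\ne0$ or $D$ is not nilpotent, and $\lambda(D)$ is as follows.
\begin{center}\upshape
\begin{tabular}{|c|l|}
\hline
$l$&$\lambda(D)$, without the parts equal to $1$\\
\hline
1&$\varnothing$\\
2&$(2)$\\
3&$(2,2)$; $(3)$ if $n=4$\\
4&$(2,2,2)$; $(3)$ if $n\ge5$\\
5&$(2,2,2,2)$; $(3,2)$; $(4)$ if $n=5$\\
\hline
\end{tabular}
\end{center}
\item $A$ is isomorphic to an algebra listed in Table 3 for the level $l$ and the dimension $n$.
\end{enumerate}
\end{theorem}

\begin{center}
Table 3. {\it Non-Engel non-elementary algebras of the first five levels.}\\[2pt]
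\begin{tabular}{|c|l|l|}
\hline
level&dimension&algebras\\
\hline
2&$n\ge2$&$(0;e^1,e^2)$\\
\hline
3&$n\ge3$&$(\eta_1;e^1,e^2)$, $(\rho_1;e^1,e^2)$\\
&$n\ge4$&$(\eta_1;e^4)$, $(\rho_2;e^1)$\\
&$n=3$&$(\eta_1;e^3)$, $(\rho_1;e^1,e^3)$, $\mathfrak s$\\
\hline
4&$n\ge4$&$(\eta_1;e^3)$, $(\eta_1;e^1,e^4)$, $(\rho_1;e^1,e^3)$\\
&$n\ge5$&$(\eta_2;e^1)$, $(\tau_2;e^2)$, $(\sigma_1;e^1)$\\
&$n\ge6$&$(\rho_3;e^1)$\\
&$n=3$&$(\eta_1;e^1,e^3)$, $(\rho_1;e^1,e^2+e^3)$, $(\rho_1;e^1,e^2,e^3)$,\\
&&algebras \eqref{triple} with $*=\zeta$ not isomorphic to those of levels 3 and 5\\
&$n=4$&$E(P)$ with $P$ of kind $(\alpha)$\\
\hline
5&$n\ge4$&$(\eta_1;e^1,e^3)$, $(\rho_1;e^1,e^2+e^3)$, $(\rho_1;e^1,e^2,e^3)$, $(\rho_2;e^1,e^3)$\\
&$n\ge5$&$(\eta_1;e^4,e^5)$, $(\eta_2;e^1,e^3)$, $(\tau_2;e^1,e^2)$, $(\sigma_0;e^1,e^2)$,\\
&&$(h_1(M);e^1)$, $(h_2(d);e^1)$, $(h_3(1,0);e^1)$, $(h_3(0,1);e^1)$\\
&$n\ge6$&$(\eta_2;e^6)$, $(\tau_2;e^6)$, $(\nu_1;e^1)$, $(\nu_2;e^1)$\\
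&$n\ge8$&$(\rho_4;e^1)$\\
&$n=3$&algebras \eqref{triple} with $*=\zeta$ that satisfy \eqref{five}\\
&$n=4$&$(\rho_1;e^1,e^3,e^4)$, $(\kappa_0;e^3)$, $(\kappa_1;e^3)$, $\mathfrak s\oplus\kk$,\\
&&$E(P)$ with $P$ of kind $(\beta)$ or $(\gamma)$\\
&$n=5$&$(\eta_2;e^5)$, $(\tau_2;e^4)$, $\mathfrak m$, $(h_3(c,d);e^1)$ with $cd\ne0$ or $c=d=0$\\
&$n=6$&$(\sigma_2;e^1)$\\
\hline
\end{tabular}
\end{center}

\begin{proof}
The Engel case is the theorem of \cite{V}. The elementary case is Lemma \ref{elem} combined with Theorem \ref{eng}(1). By the same two statements, any other algebra of level at most $5$ has type $\varnothing$, $(2)$, $(2,2)$, $(2,2,2)$ or $(3)$. The type $\varnothing$ was treated at the end of Section 3. The types $(2^m)$ are covered by Lemmas \ref{r1}, \ref{r2} and \ref{tau}--\ref{ss} if there is a linear root, and by Lemmas \ref{malcev} and \ref{dim3} if there is none. The type $(3)$ is covered by Lemma \ref{t3} for $n\ge5$, and by Lemmas \ref{EP}--\ref{dim4} for $n=4$.
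\end{proof}

\begin{coro}
The anticommutative algebras of level $l\le5$ are those of Theorem \ref{main} in which one takes $\beta=0$ in part 2, and $\f'=-\f$ wherever these forms occur in part 3.
\end{coro}

Two algebras are {\it stably isomorphic} if they become isomorphic after adding direct summands with zero product. The Engel algebras of infinite level at most five are listed in \cite{V}. The next corollary supplies the remaining ones for the levels three to five.

\begin{coro}
A non-Engel anticommutative algebra has infinite level
\begin{itemize}
\item $3$ if and only if it is stably isomorphic to $\sigma_0$ or $\rho_2$;
\item $4$ if and only if it is stably isomorphic to $\sigma_1$, $\rho_3$ or $T(0,D)$, where $D$ is an idempotent of rank $3$, or is non-nilpotent of rank $2$ with $\lambda(D)=(3)$;
\item $5$ if and only if it is stably isomorphic to $\rho_4$, $h_1(M)$ with $M$ not nilpotent, $h_2(d)$, $h_3(1,0)$, $h_3(0,1)$ or $T(0,D)$, where $D$ is an idempotent of rank $4$, or is non-nilpotent of rank $3$ with $\lambda(D)=(3,2)$.
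\end{itemize}
\end{coro}
\begin{proof}
Parts 2 and 3 of Theorem \ref{main} do not depend on $n$ once $n\ge9$. For large $m$, the smallest invariant factor of the generic $\bar L_a$ on $A\oplus\kk^m$ is $X$. So one selects the entries with $\f=\f'=0$.
\end{proof}

\end{document}
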